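\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ps}{\partial_s}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\thi}{thi}
\allowdisplaybreaks

\title[The Biot--Savart vortex filament equation]{Well-Posedness and a Breakdown Criterion for the Biot--Savart Vortex Filament Equation}
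\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation of Callegari and Ting for thin closed vortex filaments, in which the binormal flow is supplemented by the finite part of the Biot--Savart integral. The finite part is quasilinear and of higher order than the binormal flow, and the usual energy estimates lose a logarithm of a derivative. We show that the initial value problem is locally well-posed in $H^n$, $n\ge4$, for every link, and that a solution persists for as long as its thickness is bounded away from zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{ivp}
\left\{\begin{aligned}
&\partial_tX_i=\gamma_i\big\{\beta_i(\ell_i)\,T_i\times\ps T_i+B[X_i]\big\}
+\sum_{j\ne i}\gamma_j\oint\frac{(X_j(s')-X_i)\times T_j(s')}{|X_j(s')-X_i|^3}\diff s',\\
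&X_i|_{t=0}=X_{0,i},\qquad i=1,\dots,P,
\end{aligned}\right.
\end{equation}
for disjoint closed embedded curves $X_1,\dots,X_P$ in $\R^3$. Here $s$ is arclength, $T_i=\ps X_i$, and $\ell_i$ is the length of $X_i$. The numbers $\gamma_i\in\R$ and the real functions $\beta_i\in C^\infty(0,\infty)$ are given, and
\begin{equation}\label{defB}
B[X](s)=\lim_{\epsilon\to0}\bigg\{\int_{\epsilon<|h|<\ell/2}\frac{(X(s+h)-X(s))\times T(s+h)}{|X(s+h)-X(s)|^3}\diff h+(\log\epsilon)\,T\times\ps T(s)\bigg\}
\end{equation}
is the finite part of the Biot--Savart integral. We show that \eqref{ivp} is locally well-posed in $H^n$ for each integer $n\ge4$, and that a solution can cease to exist only if its curvature becomes unbounded or two strands come together. The precise statement is Theorem~\ref{main}.

Equation \eqref{ivp} is the standard asymptotic law of motion for thin vortex tubes with circulations $4\pi\gamma_i$. It was derived by matched expansions by Callegari and Ting \cite{CT}; see also \cite{KK,MS}. The core enters only through $\beta_i$, which is the logarithm of the inverse core radius plus terms that, in an inviscid fluid, are determined by the current length of the filament. With constant $\beta_i$, it is the equation behind the vortex filament model of superfluid helium at zero temperature \cite{Sch}. We take \eqref{ivp} as given and do not address its derivation from the Euler equations.

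The existing theory of the initial value problem concerns simplifications of \eqref{ivp}. If the integrals are dropped, one gets the binormal flow of Da Rios \cite{DR}, which is equivalent to the cubic Schr\"odinger equation \cite{Has} and has a well-developed theory \cite{JSm,TN}, including results with a prescribed external velocity \cite{Nis}. It conserves length and lets distant parts of a filament pass through each other unnoticed. For a nearly straight filament, Klein and Majda \cite{KM} retain the linearization of $B$ and obtain a semilinear equation. Nearly parallel filaments also lead to semilinear systems, which are surveyed in \cite{BM}. Finally, one can smooth the Biot--Savart kernel at a fixed scale, following Rosenhead \cite{Ros}. The result is an ODE in a Banach space. Its local and global solvability are due to Berselli and Bessaih \cite{BB} and Berselli and Gubinelli \cite{BG}, with bounds that degenerate when the smoothing is removed.

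Rigorous connections between filament equations and field equations are obtained in \cite{JSe} for the Euler equations, under a concentration hypothesis, and in \cite{FIV,FV} for the Navier--Stokes equations. In the recent work of del Pino, Juneman, Musso and Wei \cite{DJMW} on the Gross--Pitaevskii equation, the finite part appears as the first correction to the binormal flow. To our knowledge, no well-posedness theorem has been available for \eqref{ivp} itself, even for one smooth curve.

There are two difficulties. First, $B$ is not a lower-order term. The frequency of a wave with wavenumber $\xi$ on a straight filament is proportional to $\xi^2(\beta+\mathrm{const}-\log|\xi|)$, so $B$ dominates the binormal term at high wavenumbers, however large $\beta$ is. Second, the Sobolev estimates do not close. If $\kappa=\ps T$, $\nu=T\times\kappa$ and $V=\ps^kT$, then the time derivative of $\oint|V|^2\diff s$ contains a nonzero multiple of
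\begin{equation}\label{loss}
\oint(\kappa\cdot V)\big(\nu\cdot\log(1+|\ps|)V\big)\diff s,
\end{equation}
which has no sign and is not controlled by $\|V\|_{L^2}$.

A logarithmic loss also occurs for surface quasi-geostrophic fronts, whose dispersion relation is $\xi\log|\xi|$. Hunter, Shu and Zhang \cite{HSZ1,HSZ} overcame it with a solution-dependent energy, designed so that the logarithm in the linear dispersive term cancels the logarithm lost by the nonlinear term. Their idea is the basis of this paper. To leading order, their weight converts derivatives along a graph into arclength derivatives. For a filament, \eqref{loss} is what remains after that conversion, so a further modification is needed. Since the dispersion now has order two, up to the logarithm, we use
\begin{equation}\label{introE}
\oint\Big\{|\ps^kT|^2-c_k\big(\kappa\cdot\ps^{k-1}T\big)^2\Big\}\diff s .
\end{equation}
The dispersive part of $B$, acting on the second term, produces a multiple of \eqref{loss}. Terms of this shape occur, with a different constant, in the conserved quantities of the binormal flow \cite{LP}. Modified energies for other quasilinear dispersive equations may be found in \cite{HITW,Kwon}.

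We do not para-linearize the equation. Instead, we decompose $B$ according to the distance $h$ along the curve. If $N$ is the size of $T$ in $H^k$, each dyadic range of $h$ contributes $O(N^2)$ to the derivative of \eqref{introE}, with a constant that involves no derivatives of the curvature. For the right value of $c_k$, the ranges below a negative power of $N$ cancel one another. This gives a bound $N^2\log N$ of the type used by Beale, Kato and Majda \cite{BKM}, and hence the breakdown criterion.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:reform} we approximate $B$ and find the equation for the tangent, and in Section~\ref{sec:energy} we prove the energy estimate. The main theorem is stated in Section~\ref{sec:lwp} and deduced there from three lemmas, on differences of solutions, weak limits of the energy, and the growth of length. These lemmas are proved in Sections~\ref{sec:diff}--\ref{sec:length}.

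\section{Preliminaries}\label{sec:prelim}

\subsection{Links and their parametrization}
Let $\TT=\R/\Z$. A \emph{link} is a $P$-tuple $X$ of $C^2$ embeddings $X_i\colon\TT\to\R^3$ with disjoint images and constant speeds $|\partial_xX_i|=\ell_i$. We write $\Xc^n$ for the set of links in $H^n$. Smooth links are dense in $\Xc^n$, as one sees by mollifying and reparametrizing. When we discuss one component we drop the index, put $s=\ell x$, and write
\[
T=\ps X,\qquad\kappa=\ps T,\qquad\nu=T\times\kappa,\qquad\Pi=I-T\otimes T.
\]
For $M\ge2$, let $\K(M)$ be the set of links, or single curves, such that
\[
\ell_i\le M,\qquad|\kappa_i|\le M,\qquad|X_i(x)-X_i(y)|\ge M^{-1}\operatorname{dist}_{\TT}(x,y),\qquad|X_i(x)-X_j(y)|\ge M^{-1}\quad(i\ne j).
\]
Every link belongs to some $\K(M)$, and then $\ell_i\ge1/M$. Constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $M$, the Sobolev index, and $P,\gamma_i,\beta_i$. Any further dependence is indicated.

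The following is an elementary variant of the thickness of a knot \cite{GM}.

\begin{definition}
A link is \emph{$\rho$-thick} if $|\kappa|\le1/\rho$ and any two of its points at distance less than $\rho$ are joined by an arc of the link of length less than $2\rho$. The \emph{thickness} $\thi(X)$ is the supremum of such $\rho$.
\end{definition}

If $|\kappa|\le1/\rho$, the tangents to an arc of length $h\le2\rho$ make an angle at most $1$ with the tangent at its midpoint, so its chord is at least $h/2$. It follows that a $\rho$-thick link is $\rho'$-thick for $\rho'<\rho$, and that every link in $\K(M)$ is $M^{-3}$-thick. Conversely, on a $\rho$-thick link we have $\ell_i\ge2\pi\rho$ by Fenchel's theorem, and
\begin{equation}\label{chord}
|X(s+h)-X(s)|\ge\min\{|h|/2,\rho\}\qquad\text{for }|h|\le\ell/2.
\end{equation}
Such a link therefore lies in $\K(M)$, with $M$ depending only on $\rho$ and an upper bound for the total length.

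Let $v_i$ denote the right-hand side of \eqref{ivp}, and $U_i$ the sum over $j\ne i$ in it. For $X\in\K(M)$, the function $U_i$ is the restriction to $X_i$ of a vector field whose derivatives of each order are $O(1)$ within distance $1/(2M)$ of $X_i$.

A tangential velocity does not affect the motion of a curve. As is customary in contour dynamics \cite{Gan}, we add one that keeps the speed constant, and interpret \eqref{ivp} on each component as
\begin{equation}\label{gauge}
X_t=v+\sigma X_x,\qquad\int_\TT\sigma\diff x=0 .
\end{equation}
The parametrization in \eqref{ivp} is recovered by composing with the flow of $-\sigma$. For any velocity $v$ we write
\[
\ps v=\tau+\lambda T,\qquad\tau\cdot T=0.
\]
Differentiating \eqref{gauge} and using $X_x=\ell T$, we get
\begin{equation}\label{kin}
T_t=\tau+\sigma T_x,\qquad\dot\ell=\ell\int_\TT\lambda\diff x,\qquad\sigma_x=\int_\TT\lambda\diff x-\lambda .
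\end{equation}
In particular, $\sigma$ is determined by $X$ and $v$, and is linear in $v$.

\subsection{Differences and products}
For a function $g$ of $s$ and $|h|\le\ell/2$, let
\[
g_\theta(s)=g(s+\theta h),\qquad g^+=g_1,\qquad\bar g=\int_0^1g_\theta\diff\theta,
\]
so that $g^+-g=h\,\overline{\ps g}$. The chord is $z=X^+-X=h\bar T$. We refer to
\begin{equation}\label{diffs}
\Delta_\theta=T_\theta-T=h\int_0^\theta\kappa_{\theta'}\diff\theta',\qquad E=\Delta_1,\qquad D=\int_0^1\Delta_\theta\diff\theta=\bar T-T
\end{equation}
as \emph{differences}. Since $2T\cdot\Delta_\theta=-|\Delta_\theta|^2$, both of the quantities
\[
q=1-|\bar T|^2=\int_0^1|\Delta_\theta|^2\diff\theta-|D|^2,\qquad d=\det(\bar T,T,T^+)=\det(D,T,E)
\]
are quadratic in differences. On $\K(M)$ we have $0\le q\le1-M^{-4}$. Subtracting $E/2$ from $D$ gives
\begin{equation}\label{dZ}
d=h^2\det(Z,T,\bar\kappa),\qquad Z=\int_0^1(\tfrac12-\theta)\kappa_\theta\diff\theta,\qquad\|Z\|_{H^m}\lesssim|h|\,\|\kappa\|_{H^{m+1}} .
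\end{equation}

The \emph{order} of a product $\prod_j\ps^{i_j}\kappa_{\theta_j}$ is $\sum_ji_j$. Suppose that $m\ge1$ and all $i_j\le m$. H\"older's inequality and the Gagliardo--Nirenberg inequality $\|\ps^i\kappa\|_{L^{2m/i}}\lesssim\|\kappa\|_{L^\infty}^{1-i/m}\|\kappa\|_{H^m}^{i/m}$ show that, on $\K(M)$,
\begin{equation}\label{GN}
\begin{aligned}
\Big\|\prod_j\ps^{i_j}\kappa_{\theta_j}\Big\|_{L^2}&\lesssim1+\|\kappa\|_{H^m}&&\text{if the order is at most }m,\\
\Big\|\prod_j\ps^{i_j}\kappa_{\theta_j}\Big\|_{L^1}&\lesssim1+\|\kappa\|_{H^m}^2&&\text{if the order is at most }2m.
\end{aligned}
\end{equation}
We also use the following consequence of Cramer's rule for vectors in $\R^3$:
\begin{equation}\label{cramer}
|\Theta|^2\det(A_1,A_2,A_3)=(\Theta\cdot A_1)\det(\Theta,A_2,A_3)+(\Theta\cdot A_2)\det(A_1,\Theta,A_3)+(\Theta\cdot A_3)\det(A_1,A_2,\Theta).
\end{equation}

\section{Reformulation of the equation}\label{sec:reform}

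\subsection{Approximation by smooth kernels}
Fix a smooth function $\chi$ on $(0,\infty)$ that vanishes on $(0,1/2]$ and satisfies $\chi(r)+\chi(1/r)=1$. Put $\phi(r)=r\chi'(r)$. Then
\begin{equation}\label{chi}
\int_0^A\chi(r)\frac{\diff r}r=\log A,\qquad\int_0^A\phi(r)\frac{\diff r}r=1\qquad\text{for }A\ge2.
\end{equation}
Let $\chi_\delta=\chi(\cdot/\delta)$ and $\phi_\delta=\phi(\cdot/\delta)$, where always $0<\delta\le1/(4M^3)$. If $F$ is a linear combination of such functions, we define
\[
u_F[X]=\int_{|h|<\ell/2}F(|z|)\frac{z\times T^+}{|z|^3}\diff h,\qquad B_\delta[X]=u_{\chi_\delta}[X]+(\log\delta)\,\nu .
\]

\begin{lemma}\label{approx}
Let $m\ge1$ and $X\in\K(M)$. With constants that also depend on a bound for $\|T\|_{H^{m+2}}$,
\[
\|B\|_{H^m}\lesssim1,\qquad\|B_\delta-B\|_{H^m}+\|u_{\phi_\delta}-\nu\|_{H^m}\lesssim\delta .
\]
\end{lemma}

\begin{proof}
Since $T^+-\bar T=h\int_0^1\theta\kappa_\theta\diff\theta$, we have
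\[
\frac{z\times T^+}{|z|^3}=\frac{\Phi}{|h|},\qquad\Phi=(1-q)^{-3/2}\,\bar T\times\int_0^1\theta\kappa_\theta\diff\theta,\qquad\|\Phi-\tfrac12\nu\|_{H^m}\lesssim|h| .
\]
Thus $B=\nu\log(\ell/2)+\int_{|h|<\ell/2}(\Phi-\frac12\nu)|h|^{-1}\diff h$, which gives the first bound. For $F=\chi_\delta$ or $\phi_\delta$, the function $F(|h|\sqrt{1-q})-F(|h|)$ vanishes unless $\delta/2\le|h|\le2M^2\delta$, and there its $H^m$-norm is $O(\|q\|_{H^m})=O(\delta)$. Hence $u_F=\int F(|h|)\Phi|h|^{-1}\diff h+O(\delta)$ in $H^m$, and the second bound follows from \eqref{chi}.
\end{proof}

The maps $X\mapsto\nu,B_\delta,U_i$ are continuous from $H^3$ to $H^1$. By the lemma, $v_i$ therefore converges in $H^1$ along any sequence in $\K(M)$ that converges weakly in $H^4$.

\subsection{The equation for the tangent}
For a pair $\ab=(a,b)$ of smooth functions on $[0,1-M^{-4}]$, define
\[
\tau_h[\ab]=a(q)\,T\times E+b(q)\,d\,\Pi D,\qquad\lambda_h[\ab]=b(q)\,d\,(\bar T\cdot T).
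\]
We will often write
\begin{equation}\label{split}
\tau_h[\ab]=a(0)\,T\times E+\Cc_h .
\end{equation}
Then $\Cc_h$ is trilinear and $\lambda_h$ is bilinear in differences, with coefficients that are smooth functions of $q$, $T$ and $\bar T$.

\begin{lemma}\label{tangent}
We have
\[
\ps u_F=\int_{|h|<\ell/2}\big\{\tau_h[\ab^F_{|h|}]+\lambda_h[\ab^F_{|h|}]\,T\big\}\frac{\diff h}{|h|^3},
\]
where, with $r=h\sqrt{1-q}$,
\[
\ab_h^F(q)=\bigg(\frac{F(r)-rF'(r)}{(1-q)^{3/2}},\ \frac{rF'(r)-3F(r)}{(1-q)^{5/2}}\bigg).
\]
\end{lemma}

\begin{proof}
Let $K(r)=F(r)/r^3$, $r=|z|$ and $s'=s+h$. We differentiate $u_F=\oint K\,z\times T^+\diff s'$ at fixed $s'$ and add $0=\oint\partial_{s'}(K\,z\times T)\diff s'$. This gives
\[
\ps u_F=\oint\Big\{-2K\,T\times T^++\frac{K'}r\,z\times\big[(z\cdot T^+)T-(z\cdot T)T^+\big]\Big\}\diff s'.
\]
The square bracket equals $z\times(T\times T^+)$, so the integrand is
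\[
-(2K+rK')\,T\times T^++\frac{K'}r\det(z,T,T^+)\,z .
\]
Now substitute $z=h\bar T$, and use $T\times T^+=T\times E$ and $\Pi\bar T=\Pi D$.
\end{proof}

The pair that corresponds to $F=1$ is
\[
\ab^*=\big((1-q)^{-3/2},\,-3(1-q)^{-5/2}\big).
\]
For $F=\chi_\delta$ or $\phi_\delta$, the pairs $\ab^F_h$ and $h\partial_h\ab_h^F$ are bounded in every $C^m$, uniformly in $h$ and $\delta$. Moreover,
\begin{equation}\label{supp}
\ab_h^{\chi_\delta}=\ab_h^{\phi_\delta}=0\quad\text{if }h\le\delta/2,\qquad\qquad
\ab_h^{\chi_\delta}=\ab^*,\quad\ab_h^{\phi_\delta}=0\quad\text{if }h\ge2M^2\delta .
\end{equation}

\section{Energy estimates}\label{sec:energy}

In this section, $X$ is one component of a smooth link in $\K(M)$, and $k\ge3$ is an integer. We put
\[
V=\ps^kT,\qquad W=\ps^{k-1}T,\qquad N=2+\|T\|_{H^k},\qquad\Ec=\oint\big\{|V|^2-c\,(\kappa\cdot W)^2\big\}\diff s,
\]
where $c\in\R$ is to be chosen. By interpolation, the second term of $\Ec$ is at most $\frac12\|V\|_{L^2}^2+O(1)$ in absolute value. Hence there is a constant $C_0$, depending on $M$, $k$ and $c$, such that
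\begin{equation}\label{equiv}
\Ec+C_0\approx N^2 .
\end{equation}

Let $\Ec'[v]$ be the rate of change of $\Ec$ when the curve moves with velocity $v$. Since $\Ec$ does not depend on the parametrization, we may compute it by following material points. Then $\partial_tT=\tau$, $\partial_t(\mathrm{d}s)=\lambda\diff s$ and $[\partial_t,\ps]=-\lambda\ps$, so that $\Ec'[v]=\Lc(\tau,\lambda)$, where
\begin{gather*}
\Lc(\tau,\lambda)=\oint\Big\{2V\cdot\dot T_k+\lambda|V|^2-2c\,(\kappa\cdot W)\big(\dot T_1\cdot W+\kappa\cdot\dot T_{k-1}\big)-c\lambda(\kappa\cdot W)^2\Big\}\diff s,\\
\dot T_j=\ps^j\tau-\sum_{i=0}^{j-1}\ps^i\big(\lambda\,\ps^{j-i}T\big).
\end{gather*}
The standard tame product estimate gives
\begin{equation}\label{Lbound}
|\Lc(\tau,\lambda)|\lesssim N\big(\|\tau\|_{H^k}+\|\lambda\|_{H^{k-1}}\big)+N^2\big(\|\tau\|_{W^{1,\infty}}+\|\lambda\|_{L^\infty}\big).
\end{equation}

\begin{proposition}\label{energy}
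There is a choice $c=c_k$, depending only on $k$, for which
\[
|\Ec'[\nu]|+|\Ec'[u_{\phi_\delta}]|+|\Ec'[U]|\lesssim N^2,\qquad|\Ec'[B_\delta]|+|\Ec'[B]|\lesssim N^2\log N,
\]
uniformly in $\delta$.
\end{proposition}

We prove this after two lemmas. For $0<h\le\ell/2$, set
\[
R(h;\ab)=h^{-2}\Lc\big(\tau_h[\ab]+\tau_{-h}[\ab],\ \lambda_h[\ab]+\lambda_{-h}[\ab]\big),\qquad R_0=\Ec'[\nu]=\Lc(T\times\ps^2T,0).
\]
By Lemma~\ref{tangent},
\begin{equation}\label{scales}
\Ec'[u_F]=\int_0^{\ell/2}R(h;\ab_h^F)\frac{\diff h}h .
\end{equation}
For a fixed smooth curve, $\Cc_h$ and $\lambda_h$ are $O(|h|^3)$ in every Sobolev norm, by \eqref{diffs} and \eqref{dZ}. Therefore
\begin{equation}\label{hzero}
R(h;\ab)-a(0)R_0\to0\quad\text{as }h\to0,\quad\text{uniformly for $\ab$ in bounded subsets of }C^{k+1}.
\end{equation}

\subsection{The contribution of one scale}

\begin{lemma}\label{onescale}
For any fixed $c$, we have $|R(h;\ab)|\lesssim\|\ab\|_{C^{k+1}}N^2$ and $|R_0|\lesssim N^2$.
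\end{lemma}

\begin{proof}
The second bound follows from the first and \eqref{hzero}. For the first, assume that $\|\ab\|_{C^{k+1}}\le1$ and use \eqref{split}.

{\bf 1.} Consider a term in the Leibniz expansion of $\ps^k\Cc_h$. Of its three differences, take two that carry the fewest derivatives, and express them through $\kappa$ by \eqref{diffs}. At least one derivative falls on the third difference or on the coefficient, where it turns a factor $T$ into $\kappa$. The term is thus $h^2$ times an average of products of order at most $k-1$, with bounded coefficients. The same holds for $\ps^{k-1}\lambda_h$, where we express both differences through $\kappa$. By \eqref{GN},
\[
\|\Cc_h\|_{H^k}+\|\lambda_h\|_{H^{k-1}}\lesssim h^2N,\qquad\|\Cc_h\|_{W^{1,\infty}}+\|\lambda_h\|_{L^\infty}\lesssim h^2 .
\]
So \eqref{Lbound} gives $|\Lc(\Cc_{\pm h},\lambda_{\pm h})|\lesssim h^2N^2$.

{\bf 2.} The sum of $T\times E$ over $\pm h$ is $h^2\,T\times\ps\hat\kappa$, where $\hat\kappa=\int_{-1}^1(1-|\theta|)\kappa_\theta\diff\theta$. After one integration by parts,
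\begin{equation}\label{GH}
\Lc(T\times\ps\hat\kappa,0)=2G(h)-2cH(h),
\end{equation}
where $G(h)=\oint V\cdot\ps^k(T\times\ps\hat\kappa)\diff s$ and
\begin{equation}\label{defH}
H(h)=\oint\Big\{(\kappa\cdot W)\,W\cdot\ps(T\times\ps\hat\kappa)-\ps\big((\kappa\cdot W)\kappa\big)\cdot\ps^{k-2}(T\times\ps\hat\kappa)\Big\}\diff s .
\end{equation}
The products in $H$ have order at most $2k-2$. Because $k\ge3$, no factor $\kappa$ carries more than $k-1$ derivatives. Hence $|H|\lesssim N^2$ by \eqref{GN}.

{\bf 3.} In $G$, we translate $s$ by $h$ in the term that comes from $-h$. This gives
\begin{equation}\label{defG}
G(h)=-\frac1{h^2}\oint\ps^kE\cdot\ps^k(T\times E)\diff s=-\sum_{j=1}^k\binom kjI_j,\qquad I_j=\frac1{h^2}\oint\det\big(\ps^kE,\ps^jT,\ps^{k-j}E\big)\diff s .
\end{equation}
The tangential components of these three vectors are of lower order. Indeed, $|T|=1$ implies that, for $1\le j\le k$,
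\begin{gather*}
p_j:=T\cdot\ps^jT=-\frac12\sum_{0<i<j}\binom ji\ps^{i-1}\kappa\cdot\ps^{j-i-1}\kappa,\\
T\cdot\ps^jE=p_j^+-p_j-E\cdot\ps^jT^+=h\,e_j,\qquad e_j:=\overline{\ps p_j}-\bar\kappa\cdot\ps^{j-1}\kappa^+ .
\end{gather*}
Thus $p_1=0$, while $p_j$ and $e_j$ are quadratic in $\kappa$, of orders $j-2$ and $j-1$. Also $T\cdot E=-\frac12h^2|\bar\kappa|^2$. We apply \eqref{cramer} with $\Theta=T$, and integrate by parts in the last two terms, using $\ps^kE=h\,\ps\bar V$. For $j<k$, the result is
\begin{equation}\label{Ij}
I_j=\oint\Big\{e_k\det\big(T,\ps^{j-1}\kappa,\ps^{k-j}\bar\kappa\big)-\bar V\cdot\ps\big(p_j\,T\times\ps^{k-j}\bar\kappa\big)+\bar V\cdot\ps\big(e_{k-j}\,T\times\ps^{j-1}\kappa\big)\Big\}\diff s .
\end{equation}
For $j=k$ we do not integrate the last term by parts, and \eqref{Ij} holds with that term replaced by $-\frac12|\bar\kappa|^2\det(V^+,V,T)$. Every term is a product of two expressions of order at most $k-1$, so $|G|\lesssim N^2$ by \eqref{GN}.
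\end{proof}

\subsection{Cancellation between scales}
Lemma~\ref{onescale} alone gives a logarithmically divergent bound for \eqref{scales}. The next lemma shows that the divergence comes from the single expression
\[
S(y)=\oint(\kappa\cdot V)(s)\ \nu(s)\cdot\big[V(s+y)+V(s-y)-2V(s)\big]\diff s .
\]
Note that $|S(y)|\lesssim N^2$, and that $S(y)\to0$ as $y\to0$.

\begin{lemma}\label{cancel}
There are a number $c_k$ and a finite signed measure $\mm$ on $(0,1]$, depending only on $k$, with
\begin{equation}\label{mass}
\mm((0,1])=0,\qquad\int|\log\theta|\diff|\mm|(\theta)<\infty,
\end{equation}
such that, for $c=c_k$ and some $C=C(k)$,
\begin{equation}\label{expansion}
R(h;\ab^*)=R_0+\int S(\theta h)\diff\mm(\theta)+R_1(h),\qquad|R_1(h)|\lesssim\min\{N^2,\,h^{1/2}N^C\}.
\end{equation}
\end{lemma}

\begin{proof}
Call a term \emph{negligible} if it is $O(|h|^{1/2}N^C)$, and \emph{regular} if it is the sum of a negligible term and a term independent of $h$. A \emph{top factor} is a translate of $V=\ps^{k-1}\kappa$. All lower derivatives of $T$ have $C^{1/2}$-norm $O(N)$. An integral of a product with at most one top factor is therefore regular: we translate $s$ so that this factor is evaluated at $s$, and then set $h=0$ in the others. In the same way, a product with two top factors $V_{\theta_1}$ and $V_{\theta_2}$ gives, up to a negligible error,
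\begin{equation}\label{defQ}
Q_f\big((\theta_2-\theta_1)h\big),\qquad Q_f(y)=\oint f(s)\big[V(s),V(s+y)\big]\diff s,
\end{equation}
where the bilinear form $f(s)$ is obtained by evaluating the remaining factors at $s$.

{\bf 1.} We first identify the forms that occur in $G$. The products in \eqref{Ij} have order at most $2k-2$. If one of them has two top factors, it has exactly two more factors $\kappa$, both undifferentiated. It has the shape $(A_1\cdot A_2)\det(T,A_3,A_4)$, where $A_1,\dots,A_4$ are these four factors in some order. Since $\det(T,\kappa,\kappa)=0$, the form $f$ is a numerical multiple of one of
\begin{equation}\label{forms}
f_0[A,A']=(\kappa\cdot A)(\nu\cdot A'),\qquad f_0^t[A,A']=(\nu\cdot A)(\kappa\cdot A'),\qquad f_1[A,A']=|\kappa|^2\det(T,A,A').
\end{equation}

{\bf 2.} Next consider $\Lc(\Cc_h,\lambda_h)$ with $\ab=\ab^*$. By \eqref{diffs} and \eqref{dZ},
\[
\|\Cc_h\|_{H^{k-1}}+\|\lambda_h\|_{H^{k-2}}\lesssim|h|^3N^C .
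\]
As $H^{k-2}\subset L^\infty$, the definition of $\Lc$ gives
\begin{equation}\label{Ltop}
\Lc(\Cc_h,\lambda_h)=2\oint V\cdot\big(\ps^k\Cc_h-\kappa\,\ps^{k-1}\lambda_h\big)\diff s+O(|h|^3N^C).
\end{equation}
A term of $\ps^k\Cc_h$ is $O(|h|^3N^C)$ in $L^2$ unless all $k$ derivatives fall on one difference. In that case we may, with the same error, replace the other two differences $\Delta_\theta$ by $\theta h\kappa$ and set $q=0$ in the coefficient. Using $a'(0)=3/2$ and $b(0)=-3$, we find that
\begin{equation}\label{Ctop}
\frac{V\cdot\ps^k\Cc_h}{h^2}=\frac18|\kappa|^2\det(V,T,V^+)+\frac32(\nu\cdot V)\int_0^1(2\theta-1)\,\kappa\cdot V_\theta\diff\theta-\frac32(\kappa\cdot V)\,\nu\cdot\Big(\bar V-\frac{V+V^+}2\Big),
\end{equation}
with an error $O(|h|N^C)$ in $L^1$. Similarly, by \eqref{dZ}, only the term of $\ps^{k-1}\lambda_h$ with all derivatives on $Z$ matters, and
\begin{equation}\label{ltop}
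h^{-2}\,\ps^{k-1}\lambda_h=-3\int_0^1(\tfrac12-\theta)\,\nu\cdot V_\theta\diff\theta,
\end{equation}
with an error $O(|h|N^C)$ in $L^2$. Again only the forms \eqref{forms} occur, with coefficients independent of $c$.

{\bf 3.} The formulas above hold for both signs of $h$, and $G$ is even. Thus each $Q_f$ may be replaced in $R$ by its even part. A translation shows that $Q_{f^t}(y)-Q_f(-y)$ is negligible for $|y|\le|h|$. Consequently, the even part of $Q_{f_1}$ is negligible, since $f_1^t=-f_1$, and the even parts of $Q_{f_0}$ and $Q_{f_0^t}$ equal $\frac12S$ up to regular terms.

In every term, each of $\theta_1,\theta_2$ in \eqref{defQ} is either fixed at $0$ or $1$, or is integrated over $[0,1]$ against a polynomial. The resulting measure for $|\theta_2-\theta_1|$ consists of a bounded density and atoms at $0$ and $1$. The atom at $0$ can be discarded because $S(0)=0$. We conclude that
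\[
2G(h)+h^{-2}\sum_\pm\Lc(\Cc_{\pm h},\lambda_{\pm h})=\int S(\theta h)\diff\mm_k(\theta)+\text{regular terms},
\]
where $\mm_k$ depends only on $k$ and is the sum of a bounded density and an atom at $1$.

{\bf 4.} The only term of \eqref{defH} with two top factors is
\[
-(\kappa\cdot V)\,\kappa\cdot(T\times\ps^{k-1}\hat\kappa)=(\kappa\cdot V)\int_{-1}^1(1-|\theta|)\,\nu\cdot V_\theta\diff\theta .
\]
Hence $H(h)=\int_0^1(1-\theta)S(\theta h)\diff\theta$ up to regular terms. In view of \eqref{GH}, we choose
\[
c_k=\mm_k((0,1]),\qquad\mm=\mm_k-2c_k(1-\theta)\diff\theta .
\]
Then \eqref{mass} holds, and $R(h;\ab^*)-\int S(\theta h)\diff\mm$ is regular. By \eqref{hzero}, its constant part is $R_0$. This proves that $|R_1|\lesssim h^{1/2}N^C$. The bound $|R_1|\lesssim N^2$ follows from Lemma~\ref{onescale} and $|S|\lesssim N^2$.
\end{proof}

\begin{remark}
The value of $c_k$ is not needed below, but it can be read off from the proof. The terms $j=1$ and $j=k$ of \eqref{defG} contribute $(k-1)(2k+1)$ to the mass of $\mm_k$, while \eqref{Ctop} contributes $-3/2$ and \eqref{ltop} contributes $0$. Thus $c_k=2k^2-k-5/2\ne0$, and the loss \eqref{loss} does occur for the unmodified energy.
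\end{remark}

\begin{proof}[Proof of Proposition~\ref{energy}]
The bounds for $\nu$ and $u_{\phi_\delta}$ follow from Lemma~\ref{onescale}, \eqref{scales} and \eqref{supp}. For $v=U$, both $\tau$ and $\lambda$ are smooth functions of $(X,T)$. They are $O(1)$ in $W^{1,\infty}$ and $O(N)$ in $H^k$, so \eqref{Lbound} applies.

By \eqref{scales} and \eqref{supp},
\begin{gather*}
\Ec'[B_\delta]=R_0\log\frac\ell2+\int_\delta^{\ell/2}\big(R(h;\ab^*)-R_0\big)\frac{\diff h}h+J_\delta,\\
J_\delta=\int_{\delta/2}^{2M^2\delta}R\big(h;\ab_h^{\chi_\delta}-\mathbf 1_{h>\delta}\,\ab^*\big)\frac{\diff h}h ,
\end{gather*}
and $|J_\delta|\lesssim N^2$ by Lemma~\ref{onescale}. We insert \eqref{expansion}. Because $\mm$ has mass zero,
\[
\int_\delta^{\ell/2}\!\!\int S(\theta h)\diff\mm(\theta)\frac{\diff h}h=\int\bigg(\int_{\theta\delta}^{\delta}-\int_{\theta\ell/2}^{\ell/2}\bigg)S(y)\frac{\diff y}y\diff\mm(\theta),
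\]
which is $O(N^2)$ by \eqref{mass}. Moreover,
\[
\int_0^{\ell/2}|R_1(h)|\frac{\diff h}h\lesssim\int_0^{\ell/2}\min\{N^2,h^{1/2}N^C\}\frac{\diff h}h\lesssim N^2\log N .
\]
This proves the bound for $B_\delta$. Finally, let $\delta\to0$ with the smooth curve fixed. By Lemma~\ref{approx}, $\Ec'[B_\delta]\to\Ec'[B]$, and by \eqref{hzero} and \eqref{chi}, $J_\delta\to-R_0$. We obtain the bound for $B$, together with the formula
\begin{equation}\label{formula}
\Ec'[B]=\Big(\log\frac\ell2-1\Big)R_0-\int\!\!\int_{\theta\ell/2}^{\ell/2}S(y)\frac{\diff y}y\diff\mm(\theta)+\int_0^{\ell/2}R_1(h)\frac{\diff h}h . \qedhere
\end{equation}
\end{proof}

\section{Local well-posedness and breakdown}\label{sec:lwp}

We can now state the main result. Solutions are understood in the parametrization \eqref{gauge}. The same statements hold backward in time, since the signs of the $\gamma_i$ are arbitrary.

\begin{theorem}\label{main}
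Let $n\ge4$ be an integer, $\gamma_i\in\R$ and $\beta_i\in C^\infty(0,\infty)$. For every $X_0\in\Xc^n$, the problem \eqref{ivp} has a unique maximal solution
\[
X\in C([0,t_{\max});\Xc^n)\cap C^1([0,t_{\max});H^1),\qquad0<t_{\max}\le\infty .
\]
It has the following properties.
\begin{enumerate}
\item[(i)] If $t_*<t_{\max}$ and $X_0^m\to X_0$ in $\Xc^n$, then the solutions with data $X_0^m$ exist on $[0,t_*]$ for large $m$ and converge to $X$ in $C([0,t_*];H^n)$.
\item[(ii)] If $t_{\max}<\infty$, then $\displaystyle\liminf_{t\uparrow t_{\max}}\thi(X(t))=0$.
\end{enumerate}
In particular, $t_{\max}$ does not depend on $n$, and smooth links remain smooth up to that time.
\end{theorem}

For thin cores the $\beta_i$ are large. The solutions then exist throughout the time scale on which \eqref{ivp} is derived, provided that the binormal flow stays embedded.

\begin{corollary}\label{lia}
Let $Y(t)$, $0\le t\le t_*$, be a smooth family of links with $\partial_tY_i=\gamma_i\,\ps Y_i\times\ps^2Y_i$. Replace each $\beta_i$ in \eqref{ivp} by $L+\beta_i$. For large $L$, the solution $X^L$ with data $Y(0)$ exists on $[0,t_*/L]$. As $L\to\infty$, the difference $X^L(t/L)-Y(t)$ is $O(1/L)$ in $H^1$ and tends to zero in every $H^n$, uniformly on $[0,t_*]$.
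\end{corollary}

The proofs use Proposition~\ref{energy} and the following three lemmas. For two curves, let
\[
\Dc^2=\|T-\tilde T\|_{L^2(\TT)}^2+|\ell-\tilde\ell|^2+\Big|\int_\TT(X-\tilde X)\diff x\Big|^2 .
\]
On $\K(M)$ we have $\Dc\approx\|X-\tilde X\|_{H^1}$.

\begin{lemma}[Difference estimate]\label{difference}
Let $X(t),\tilde X(t)\in\K(M)$ be curves that are Lipschitz in $t$ with values in $H^1$ and satisfy \eqref{gauge} with velocities
\[
u_F[X]+g+\varepsilon,\qquad u_F[\tilde X]+\tilde g+\tilde\varepsilon,\qquad F=\alpha_1\chi_\delta+\alpha_2\phi_\delta .
\]
Here $\alpha_1,\alpha_2,\delta$ may depend on $t$. Put $\Lambda=1+|\alpha_1\log\delta|+|\alpha_2|$. At almost every time at which $|T-\tilde T|\le1$ on $\TT$,
\[
\Big|\frac{\mathrm{d}}{\mathrm{d}t}\Dc^2\Big|\lesssim\Lambda\Dc^2+\Dc\big(\|g-\tilde g\|_{H^1}+\|\varepsilon\|_{H^1}+\|\tilde\varepsilon\|_{H^1}\big).
\]
The constant also depends on bounds for $X,\tilde X$ in $H^4$ and for $g,\tilde g$ in $W^{1,\infty}$.
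\end{lemma}

From now on $k=n-1$. For a link, $\Ec(X)$ denotes the sum of the energies of its components, and for a smooth link, $\Fc(X)$ denotes the sum of the corresponding rates $\Ec'[v_i]$. Let $\omega(e)=e\log(2+1/e)$, with $\omega(0)=0$.

\begin{lemma}[Weak limits]\label{weak}
The functional $\Fc$ extends continuously to $\Xc^n$. If $X^m\rightharpoonup X$ weakly in $H^n$, with $X^m\in\K(M)$, then
\begin{gather}
\Ec(X^m)-\Ec(X)=\sum_i\ell_i^{1-2n}\|\partial_x^n(X_i^m-X_i)\|_{L^2}^2+o(1),\label{defect}\\
\limsup_{m\to\infty}|\Fc(X^m)-\Fc(X)|\lesssim\omega\Big(\limsup_{m\to\infty}\|X^m-X\|_{H^n}^2\Big).\label{Fdefect}
\end{gather}
The constant also depends on a bound for $\|X^m\|_{H^n}$.
\end{lemma}

\begin{lemma}[Length estimate]\label{length}
At any time at which a solution in $\Xc^4$ is $\rho$-thick, its total length $\ell_*=\sum_i\ell_i$ satisfies $|\dot\ell_*|\le C\ell_*\log(2+\ell_*)$, where $C$ depends only on $\rho$ and the $\gamma_i$.
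\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
{\bf 1. Smooth solutions.} Let $X_0\in\K(M)$ be smooth, with $\|X_0\|_{H^4}\le M_1$. For small $\delta$ and $\eta$, consider the equations in which $\beta\nu+B$ is replaced on each component by
\[
\text{(a)}\quad u_{\chi_\delta}+(\beta+\log\delta)\,u_{\phi_\eta},\qquad\qquad\text{(b)}\quad\beta\nu+B_\delta .
\]
Suppose that a smooth solution of (b) stays in $\K(2M)$ on a subinterval of $[-1,1]$ containing $0$. By Proposition~\ref{energy}, \eqref{equiv} and Gronwall's inequality, each of its $H^n$-norms, $n\ge4$, is bounded there in terms of $M$ and the same norm of $X_0$. By Lemma~\ref{approx}, $\|X_t\|_{H^1}\le C(M,M_1)$, and interpolation gives
\[
\|X(t)-X_0\|_{C^2}\lesssim\|X(t)-X_0\|_{H^3}\le C(M,M_1)\,|t|^{1/3}.
\]
Hence there is $t_1=t_1(M,M_1)>0$, independent of $\delta$, such that the solution cannot leave $\K(3M/2)$ for $|t|\le t_1$. The same argument applies to (a), with bounds and a time that depend on $\delta$ but not on $\eta$.

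Without the tangential term, (a) is a locally Lipschitz ODE on the open set of $P$-tuples of disjoint $C^m$ embeddings, for each $m\ge1$. As long as the curves, taken with constant speed, belong to $\K(2M)$, each is carried by a vector field with bounded derivatives of all orders near it. The solution is therefore smooth and can be continued. We reparametrize it with constant speed, and shift the origin of $x$ by a function of $t$ so that $\sigma$ has mean zero.

By the Arzel\`a--Ascoli theorem and Lemma~\ref{approx}, a subsequence converges as $\eta\to0$ to a smooth solution of (b), on an interval that depends only on $\delta,M,M_1$. The bounds for (b) allow us to repeat this construction, with a fixed time step, until $[-t_1,t_1]$ is covered. Letting $\delta\to0$ in the same way, we obtain a smooth solution of \eqref{ivp} on $[-t_1,t_1]$ that obeys the same bounds.

{\bf 2. Uniqueness, and data in $H^n$.} Let $X,\tilde X$ be solutions in $\K(M)$ that are bounded in $H^4$ and Lipschitz into $H^1$. On the $i$th component we apply Lemma~\ref{difference} with
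\[
F=\gamma_i\chi_\delta+\gamma_i\big(\beta_i(\ell_i)+\log\delta\big)\phi_\delta,\qquad g=U_i,\qquad\tilde g=\tilde U_i .
\]
Let $\Dc^2$ now be summed over the components. We have $\|U_i-\tilde U_i\|_{H^1}+|\beta_i(\ell_i)-\beta_i(\tilde\ell_i)|\lesssim\Dc$. So Lemma~\ref{approx} gives $\|\varepsilon\|_{H^1}+\|\tilde\varepsilon\|_{H^1}\lesssim\delta|\log\delta|+\Dc$. When $\Dc$ is small and positive, $|T-\tilde T|\le1$ by interpolation, and the choice $\delta=\Dc$ yields $|\dot\Dc|\lesssim\Dc|\log\Dc|$. Therefore
\begin{equation}\label{holder}
\|X(t)-\tilde X(t)\|_{H^1}\le C\,\|X(0)-\tilde X(0)\|_{H^1}^{\exp(-C|t|)},
\end{equation}
which proves uniqueness in this class.

Given $X_0\in\Xc^n$, choose smooth links $X_0^m\to X_0$ in $H^n$. By Step 1, the solutions $X^m$ exist on a common interval $[-t_1,t_1]$, lie in a fixed $\K(M)$, and are bounded in $H^n$. By \eqref{holder} they converge uniformly in $H^1$, and hence weakly in $H^n$ at each time. The limit $X$ is weakly continuous in $H^n$. By the observation following Lemma~\ref{approx}, it solves \eqref{ivp} and is $C^1$ with values in $H^1$.

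{\bf 3. Strong continuity.} We refine the classical argument that combines weak continuity with an energy inequality \cite{MB}. The solutions $X^m$ satisfy
\begin{equation}\label{identity}
\Ec(X^m(t))=\Ec(X^m(0))+\int_0^t\Fc(X^m(t'))\diff t',
\end{equation}
with a uniformly bounded integrand. Along a subsequence, the left-hand side converges uniformly to a function that we write as $\Ec(X(t))+e(t)$. By \eqref{defect}, $e(t)\approx\limsup\|X^m(t)-X(t)\|_{H^n}^2$. Put $\Psi(t)=\Ec(X(t))-\int_0^t\Fc(X(t'))\diff t'$. Then \eqref{identity}, \eqref{Fdefect} and Fatou's lemma give
\begin{equation}\label{Psi}
|\Psi(t)-\Psi(0)+e(t)|\le C\,\Big|\int_0^t\omega(e(t'))\diff t'\Big| .
\end{equation}

Weak continuity and \eqref{defect} imply that $\liminf_{t\to0}\Psi(t)\ge\Psi(0)$. As $e$ is bounded and nonnegative, \eqref{Psi} forces $e(t)\to0$ and $\Psi(t)\to\Psi(0)$. By \eqref{defect} again, $X$ is strongly continuous at $t=0$. Returning to \eqref{Psi}, we also get $\Psi(t)\le\Psi(0)+o(|t|)$.

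By uniqueness, the same reasoning applies with any $t_0$ as the initial time. Thus $X$ is continuous in $H^n$, and $\Psi$ is a continuous function with $\Psi(t)\le\Psi(t_0)+o(|t-t_0|)$ on both sides of every $t_0$. Such a function is both nonincreasing and nondecreasing. So $\Psi$ is constant, which means that the identity \eqref{identity} holds for every $H^n$ solution.

We may now repeat the derivation of \eqref{Psi} for arbitrary data $X_0^m\to X_0$ in $\Xc^n$. It gives $e(t)\le C|\int_0^t\omega(e)|$, and $e=0$ by Osgood's lemma. This holds for a subsequence of every subsequence, so $\Ec(X^m)\to\Ec(X)$ uniformly. If $t_m\to t$, then $X^m(t_m)\rightharpoonup X(t)$ and the energies converge, so the convergence is strong by \eqref{defect}. Hence $X^m\to X$ in $C([-t_1,t_1];H^n)$. Patching local solutions gives the maximal solution, and (i) follows by covering $[0,t_*]$ with finitely many local intervals.

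{\bf 4. Breakdown.} Suppose that $t_{\max}<\infty$ and that $X(t)$ is $\rho$-thick for all $t$ near $t_{\max}$. By Lemma~\ref{length}, its length stays bounded, so $X(t)$ remains in a fixed $\K(M)$. The bounds of Proposition~\ref{energy} extend to $H^n$ links by density. Together with \eqref{identity} and \eqref{equiv}, they show that $\|X(t)\|_{H^n}$ stays bounded. The local existence time is then bounded below, and the solution extends beyond $t_{\max}$. This contradiction proves (ii). Since the thickness of an $H^4$ solution is bounded below on compact time intervals, (ii) and uniqueness show that $t_{\max}$ is independent of $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lia}]
The link $\hat X(t)=X^L(t/L)$ has velocities $\gamma_i\nu_i+v_i/L$, where $v_i$ is formed with the original $\beta_i$. Choose $M$ with $Y(t)\in\K(M)$ on $[0,t_*]$, and choose $\epsilon>0$ so small that $\|\hat X-Y\|_{C^2}\le\epsilon$ implies that $\hat X\in\K(2M)$ and that the tangents differ by at most $1$. As long as this inequality holds and $t\le t_*$, Proposition~\ref{energy} bounds every $H^n$-norm of $\hat X$ independently of $L$. We apply Lemma~\ref{difference} to $\hat X$ and $Y$ with $F=\gamma_i\phi_{1/L}$ and $g=\tilde g=0$. Here $\Lambda\lesssim1$, and $\varepsilon,\tilde\varepsilon$ are $O(1/L)$ in $H^1$ by Lemma~\ref{approx}. Gronwall's inequality gives $\|\hat X-Y\|_{H^1}\le C/L$. By interpolation, $\hat X-Y$ tends to zero in every $H^n$. For large $L$, the $C^2$-distance is thus less than $\epsilon/2$, and continuity and Theorem~\ref{main}(ii) extend these bounds to $[0,t_*]$.
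\end{proof}

\section{Difference estimate}\label{sec:diff}

This section contains the proof of Lemma~\ref{difference}. As with the $L^2$ difference estimates for Schr\"odinger maps \cite{McG}, the constraint $|T|=1$ is what prevents a loss of derivatives.

\begin{proof}[Proof of Lemma~\ref{difference}]
We work in the variable $x$ and put $w=T-\tilde T$. Equations \eqref{gauge} and \eqref{kin} are linear in the velocity, so $\varepsilon$ and $\tilde\varepsilon$ contribute $O(\Dc\|\varepsilon\|_{H^1}+\Dc\|\tilde\varepsilon\|_{H^1})$. Let $v,\tau,\lambda,\sigma$ refer to the remaining velocity $u_F+g$, and put $A=\Lambda\Dc+\|g-\tilde g\|_{H^1}$. We claim that
\begin{equation}\label{claim}
\|\lambda\|_{L^\infty}\lesssim\Lambda,\qquad\|\lambda-\tilde\lambda\|_{H^{-1}}+\|v-\tilde v\|_{H^{-1}}\lesssim A,\qquad\Big|\int_\TT w\cdot(\tau-\tilde\tau)\diff x\Big|\lesssim\Dc A .
\end{equation}
This implies the lemma. Indeed, it gives $\|\sigma\|_{W^{1,\infty}}\lesssim\Lambda$ and $\|\sigma-\tilde\sigma\|_{L^2}\lesssim A$. The contributions to the time derivatives of $\ell-\tilde\ell$ and $\int(X-\tilde X)\diff x$ are then $O(A)$, and
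\[
\int_\TT w\cdot(\sigma T_x-\tilde\sigma\tilde T_x)\diff x=\int_\TT\Big\{-\frac12\sigma_x|w|^2+(\sigma-\tilde\sigma)\,w\cdot\tilde T_x\Big\}\diff x=O(\Dc A).
\]

The contributions of $g,\tilde g$ satisfy \eqref{claim}, even with $L^2$ in place of $H^{-1}$. For $u_F$, we substitute $h=\ell y$, so that translations are by $\theta y$ in $x$ for both curves. With integrals over $|y|<1/2$,
\begin{gather*}
(\tau,\lambda)=\int(\tau_y,\lambda_y)\big[\ell^{-2}\ab^F_{\ell|y|}\big]\frac{\diff y}{|y|^3},\\
u_F=\int\frac{F(\ell|y|\sqrt{1-q})}{\ell(1-q)^{3/2}}\ \bar T\times(E-D)\,\frac{y\diff y}{|y|^3}.
\end{gather*}
Let $m(y)$ be the sum of the $C^2$-norms, in $(\ell,q)\in[1/M,M]\times[0,1-M^{-4}]$, of the pair in the first integral and the scalar coefficient in the second. By \eqref{supp} and the bounds preceding it,
\begin{equation}\label{mbound}
\int m(y)\frac{\diff y}{|y|}\lesssim\Lambda .
\end{equation}
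Since $|\lambda_y|\lesssim m(y)y^2$, the first bound in \eqref{claim} follows.

{\bf 1.} We compare the integrands for the two curves by changing one factor at a time. Changing a coefficient alters $\lambda_y$ by $O(m(y)y^2\Dc)$ in $L^2$. Changing a difference produces an average of $w_\theta-w$, whose $H^{-1}$-norm is $O(|y|\Dc)$. It is multiplied by a function that is $O(m(y)|y|)$ in $W^{1,\infty}$, because $T$ and $\tilde T$ are bounded in $W^{2,\infty}$. Hence $\|\lambda_y-\tilde\lambda_y\|_{H^{-1}}\lesssim m(y)y^2\Dc$. The integrand of $u_F$ has one difference fewer and one more factor $y$, and is treated in the same way. With \eqref{mbound}, this proves the second bound in \eqref{claim}.

{\bf 2.} In the trilinear term $\Cc_y$, at least two differences remain after any one factor is changed. So $\|\Cc_y-\tilde\Cc_y\|_{L^2}\lesssim m(y)y^2\Dc$, which suffices.

{\bf 3.} It remains to treat $T\times E=T\times T^+$, whose coefficient depends only on $\ell$ and $|y|$. Its sum over $\pm y$ is $O(y^2)$, so replacing $\ell$ by $\tilde\ell$ in the coefficient changes $\tau$ by $O(\Lambda\Dc)$. Put $\Theta=(T+\tilde T)/2$. Then
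\[
T\times T^+-\tilde T\times\tilde T^+=\Theta\times w^++w\times\Theta^+,\qquad w\cdot\Theta=0,\qquad|\Theta|^2=1-\tfrac14|w|^2\ge\tfrac34 .
\]
Take the scalar product of the first identity with $w$, integrate in $x$, and add the results for $\pm y$. After a translation, we obtain $\int_\TT\det(w,\Theta-\Theta^+,w^+)\diff x$. We expand this determinant by \eqref{cramer}, using
\[
\Theta\cdot w^+=(\Theta-\Theta^+)\cdot w^+,\qquad\Theta\cdot(\Theta-\Theta^+)=\tfrac12|\Theta-\Theta^+|^2+\tfrac18\big(|w^+|^2-|w|^2\big).
\]
Since $w$ and $\Theta$ are Lipschitz, we have $\big||w^+|^2-|w|^2\big|\lesssim|y|(|w|+|w^+|)$ and $|\det(w,\Theta,w^+)|\lesssim|w|\min\{|y|,|w^+|\}$. It follows that
\[
|\det(w,\Theta-\Theta^+,w^+)|\lesssim y^2\big(|w|^2+|w^+|^2\big).
\]
Integration in $x$ and $y$, with \eqref{mbound}, completes the proof of \eqref{claim}.
\end{proof}

\section{Weak limits of the energy}\label{sec:weak}

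\begin{proof}[Proof of Lemma~\ref{weak}]
Weak convergence in $H^n$ implies convergence in $C^{n-1}$. The lengths and the second term of each energy therefore converge, and \eqref{defect} follows by expanding the square in the first term.

For $\Fc$, fix a component, use the variable $x$, and write $h=\ell y$. The proof of Lemma~\ref{onescale} expresses $R(\ell y;\ab^*)$ as a finite sum of averages of integrals over $\TT$. Each integrand contains at most two translates of $\partial_x^nX$. Its remaining factors depend continuously on $X\in C^{n-1}$ and are bounded uniformly in $y$. The same description applies to $R_0=2G(0)-2cH(0)$, evaluated by \eqref{Ij} and \eqref{defH}, and to $S(\ell y)$ and $\Ec'[U]$. By \eqref{expansion}, it also applies to $R_1(\ell y)$.

Any expression $Q$ of this kind is defined and continuous on $H^n$ links. In particular, the bounds in \eqref{expansion} persist by density. Thus \eqref{formula} and dominated convergence give a continuous extension of $\Fc$ to $\Xc^n$.

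Now write $\partial_x^nX^m=\partial_x^nX+\zeta^m$, where $\zeta^m\rightharpoonup0$ in $L^2$, and let $e=\limsup\|X^m-X\|_{H^n}^2$. In $Q(X^m)$, the lower-order factors converge uniformly, the terms linear in $\zeta^m$ tend to zero, and the quadratic terms are $O(\|\zeta^m\|_{L^2}^2)$. Hence, for each $y$,
\[
\limsup_{m\to\infty}|Q(X^m)-Q(X)|\lesssim e,
\]
with a constant independent of $y$. By Fatou's lemma and \eqref{mass}, all terms of $\Fc$ except the last integral in \eqref{formula} contribute $O(e)$ to \eqref{Fdefect}. For that integral we also use $|R_1|\lesssim y^{1/2}$, and get the bound
\[
\int_0^{1/2}\min\{e,y^{1/2}\}\frac{\diff y}y\lesssim\omega(e).\qedhere
\]
\end{proof}

\section{Length estimate}\label{sec:length}

\begin{proof}[Proof of Lemma~\ref{length}]
In this proof, constants depend only on $\rho$ and the $\gamma_i$. By \eqref{kin}, $\dot\ell_i=\oint T\cdot\ps v_i\diff s$, and the term $\beta\nu$ contributes nothing. Since $T\in C^2$, the quotient $d/|h|^3$ is bounded, by \eqref{dZ}. We may therefore let $\delta\to0$ in Lemma~\ref{tangent} to get $T\cdot\ps B=\int\lambda_h[\ab^*]\,|h|^{-3}\diff h$. The substitution $(s,h)\mapsto(s+h,-h)$ preserves $\bar T$, exchanges $T$ and $T^+$, and reverses the sign of $d$. Hence
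\[
\oint T\cdot\ps B\diff s=\frac32\oint\int_{|h|<\ell/2}\frac{d\,(\bar T\cdot E)}{|\bar T|^5|h|^3}\diff h\diff s .
\]
Where $|z|<\rho$, \eqref{chord} gives $|h|<2\rho$ and $|\bar T|\ge1/2$. Also $|d|\,|E|\le|h|^3/\rho^3$, so this region contributes $O(\ell_i)$. Elsewhere we use $|d|\le|\bar T|$ and $|E|\le2$ to bound the integrand by $2|z|^{-3}$. The other components are at distance at least $\rho$, and their contribution to $|\ps U_i|$ is also bounded by a multiple of the integral of $|z|^{-3}$. Consequently,
\[
|\dot\ell_*|\le C\ell_*\bigg(1+\sup_{p\in\R^3}\int_{|X(s')-p|\ge\rho}\frac{\diff s'}{|X(s')-p|^3}\bigg),
\]
where the integral is over the whole link.

By the definition of thickness, an open ball of radius $\rho/2$ contains at most length $4\rho$ of the link. A ball of radius $r\ge\rho$ therefore contains length $O(r^3)$, and each dyadic shell about $p$ contributes $O(1)$ to the integral. There are $O(\log(2+\ell_*))$ shells with radii between $\rho$ and $\ell_*$. The region beyond them contributes at most $\ell_*^{-2}\le(2\pi\rho)^{-2}$. This proves the lemma, and with it Theorem~\ref{main}.
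\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} \textsc{V.~Banica and E.~Miot}. Evolution, interaction and collisions of vortex filaments. arXiv:1202.2580.

\bibitem{BKM} \textsc{J.~T.~Beale, T.~Kato, and A.~Majda}. Remarks on the breakdown of smooth solutions for the 3-D Euler equations. \emph{Comm. Math. Phys.}, \textbf{94}, 61--66, 1984.

\bibitem{BB} \textsc{L.~C.~Berselli and H.~Bessaih}. Some results for the line vortex equation. \emph{Nonlinearity}, \textbf{15}, 1729--1746, 2002.

\bibitem{BG} \textsc{L.~C.~Berselli and M.~Gubinelli}. On the global evolution of vortex filaments, blobs, and small loops in 3D ideal flows. \emph{Comm. Math. Phys.}, \textbf{269}, 693--713, 2007.

\bibitem{CT} \textsc{A.~J.~Callegari and L.~Ting}. Motion of a curved vortex filament with decaying vortical core and axial velocity. \emph{SIAM J. Appl. Math.}, \textbf{35}, 148--175, 1978.

\bibitem{DR} \textsc{L.~S.~Da Rios}. Sul moto d'un liquido indefinito con un filetto vorticoso di forma qualunque. \emph{Rend. Circ. Mat. Palermo}, \textbf{22}, 117--135, 1906.

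\bibitem{DJMW} \textsc{M.~del Pino, R.~Juneman, M.~Musso, and J.~Wei}. On the vortex filament conjecture for the Gross--Pitaevskii equation. arXiv:2609.13078.

\bibitem{FIV} \textsc{M.~A.~Fontelos, M.~Ispizua, and L.~Vega}. Evolution of viscous vortex filaments and soliton-type propagation. arXiv:2607.21439.

\bibitem{FV} \textsc{M.~A.~Fontelos and L.~Vega}. Evolution of viscous vortex filaments and desingularization of the Biot--Savart integral. arXiv:2311.12246.

\bibitem{Gan} \textsc{F.~Gancedo}. Existence for the $\alpha$-patch model and the QG sharp front in Sobolev spaces. \emph{Adv. Math.}, \textbf{217}, 2569--2598, 2008.

\bibitem{GM} \textsc{O.~Gonzalez and J.~H.~Maddocks}. Global curvature, thickness, and the ideal shapes of knots. \emph{Proc. Natl. Acad. Sci. USA}, \textbf{96}, 4769--4773, 1999.

\bibitem{Has} \textsc{H.~Hasimoto}. A soliton on a vortex filament. \emph{J. Fluid Mech.}, \textbf{51}, 477--485, 1972.

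\bibitem{HITW} \textsc{J.~K.~Hunter, M.~Ifrim, D.~Tataru, and T.~K.~Wong}. Long time solutions for a Burgers--Hilbert equation via a modified energy method. \emph{Proc. Amer. Math. Soc.}, \textbf{143}, 3407--3412, 2015.

\bibitem{HSZ1} \textsc{J.~K.~Hunter, J.~Shu, and Q.~Zhang}. Local well-posedness of an approximate equation for SQG fronts. \emph{J. Math. Fluid Mech.}, \textbf{20}, 1967--1984, 2018.

\bibitem{HSZ} \textsc{J.~K.~Hunter, J.~Shu, and Q.~Zhang}. Global solutions of a surface quasi-geostrophic front equation. arXiv:1808.07631.

\bibitem{JSe} \textsc{R.~L.~Jerrard and C.~Seis}. On the vortex filament conjecture for Euler flows. \emph{Arch. Ration. Mech. Anal.}, \textbf{224}, 135--172, 2017.

\bibitem{JSm} \textsc{R.~L.~Jerrard and D.~Smets}. On the motion of a curve by its binormal curvature. \emph{J. Eur. Math. Soc.}, \textbf{17}, 1487--1515, 2015.

\bibitem{KK} \textsc{R.~Klein and O.~M.~Knio}. Asymptotic vorticity structure and numerical simulation of slender vortex filaments. \emph{J. Fluid Mech.}, \textbf{284}, 275--321, 1995.

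\bibitem{KM} \textsc{R.~Klein and A.~J.~Majda}. Self-stretching of a perturbed vortex filament I. The asymptotic equation for deviations from a straight line. \emph{Physica D}, \textbf{49}, 323--352, 1991.

\bibitem{Kwon} \textsc{S.~Kwon}. On the fifth-order KdV equation: local well-posedness and lack of uniform continuity of the solution map. \emph{J. Differential Equations}, \textbf{245}, 2627--2659, 2008.

\bibitem{LP} \textsc{J.~Langer and R.~Perline}. Poisson geometry of the filament equation. \emph{J. Nonlinear Sci.}, \textbf{1}, 71--93, 1991.

\bibitem{MB} \textsc{A.~J.~Majda and A.~L.~Bertozzi}. \emph{Vorticity and Incompressible Flow}. Cambridge University Press, Cambridge, 2002.

\bibitem{McG} \textsc{H.~McGahagan}. An approximation scheme for Schr\"odinger maps. \emph{Comm. Partial Differential Equations}, \textbf{32}, 375--400, 2007.

\bibitem{MS} \textsc{D.~W.~Moore and P.~G.~Saffman}. The motion of a vortex filament with axial flow. \emph{Philos. Trans. Roy. Soc. London A}, \textbf{272}, 403--429, 1972.

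\bibitem{Nis} \textsc{T.~Nishiyama}. Existence of a solution to the mixed problem for a vortex filament equation with an external flow term. \emph{J. Math. Sci. Univ. Tokyo}, \textbf{7}, 2000.

\bibitem{Ros} \textsc{L.~Rosenhead}. The spread of vorticity in the wake behind a cylinder. \emph{Proc. Roy. Soc. London A}, \textbf{127}, 590--612, 1930.

\bibitem{Sch} \textsc{K.~W.~Schwarz}. Three-dimensional vortex dynamics in superfluid $^4$He: line-line and line-boundary interactions. \emph{Phys. Rev. B}, \textbf{31}, 5782--5804, 1985.

\bibitem{TN} \textsc{A.~Tani and T.~Nishiyama}. Solvability of equations for motion of a vortex filament with or without axial flow. \emph{Publ. Res. Inst. Math. Sci.}, \textbf{33}, 509--526, 1997.

\end{thebibliography}
\end{document}
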